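\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage{mathptmx,stmaryrd}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Z}{\mb{Z}}
\newcommand{\Q}{\mb{Q}}
\newcommand{\zp}{\mb{Z}_p}
\newcommand{\fp}{\mb{F}_p}
\newcommand{\ab}{\mr{ab}}
\newcommand{\pr}{\mr{pr}}
\newcommand{\loc}{\mr{loc}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\newcommand{\ext}{{\textstyle\bigwedge^2}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

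\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Symmetries of higher reciprocity maps\\ with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharifi compared the $S$-reciprocity map of a global field with a connecting map of a Selmer complex and deduced that its values have an antisymmetry. We prove the comparison for the higher $S$-reciprocity maps of every order and every $S$-ramified Galois extension. The prime $p$ is arbitrary, and $S$ need not contain the primes over it. We find the form that antisymmetry takes in each order and compute the quotient of the antisymmetric tensors by the actual values. This yields a control theorem for completely split Iwasawa modules over all such extensions. Finally, we show that the images obey no further restriction in order one, and we classify them in all orders for unramified, $S$-split $p$-extensions of number fields.
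\end{abstract}

\section{Introduction}

The subject of this paper is a symmetry, found by Sharifi \cite{sh}, in the Galois cohomology of global fields with restricted ramification. He proved it for the map that records cup products with units. We extend it to the reciprocity maps of all orders and then ask how close it comes to determining their images.

Let $p$ be a prime, $F$ a global field, and $S$ a nonempty finite set of places of $F$ that contains the archimedean ones. Let $F_S$ be the maximal separable extension of $F$ unramified outside $S$. All extensions of $F$ are taken inside $F_S$, and we fix one such extension $K$, of finite or infinite degree. An extension is \emph{$S$-split} if all places over $S$ split completely in it, in which case it is unramified everywhere. Tensor products are completed and taken over $\zp$. We write
\begin{itemize}
\item $\mc{U}_K$ for the inverse limit, under norms, of the $p$-completed $S$-unit groups of the finite subextensions of $K/F$,
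\item $\mf{X}_K$ for the maximal abelian pro-$p$ quotient of $G_{K,S} = \Gal(F_S/K)$, and
\item $Y_K$ for the Galois group of the maximal $S$-split abelian pro-$p$ extension $K'$ of $K$.
\end{itemize}

Sharifi works under the following hypothesis:
\begin{equation} \label{star} \tag{$*$}
\begin{gathered}
\text{$p$ is not the characteristic of $F$, the primes over $p$ lie in $S$,}\\
\text{and $K$ has no real place if $p=2$.}
\end{gathered}
\end{equation}
He considers the $S$-reciprocity map $\Psi_K \colon \mc{U}_K \to H^2_S(K,\zp(1)) \otimes \mf{X}_K$. From a Selmer complex, which depends on a choice of places of $K'$, he obtains two more maps
$$
	\Theta_K \colon \mc{U}_K \to Y_K \otimes \mf{X}_K, \qquad q_K \colon H^2_S(K,\zp(1)) \to Y_K.
$$
His main theorem says that $q_K$ splits the inclusion of $Y_K$ and that $(q_K \otimes \mr{id}) \circ \Psi_K = -\Theta_K$ \cite[Proposition 3.1.3, Theorem 3.1.4]{sh}. It follows that the induced map $\mc{U}_K \to Y_K \otimes Y_K$ has antisymmetric image \cite[Corollary 3.1.6]{sh}.

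The map $\Psi_K$ is the first in a sequence. Let $L/K$ be Galois with group $H$, and let $R$ be $\zp$ or $\Z/p^m\Z$ with $m \ge 1$. Let $I$ be the augmentation ideal of $\Omega = R\ps{H}$, and put $Q^n = I^n/I^{n+1}$. The $n$th \emph{higher $S$-reciprocity map}
$$
	\Psi^{(n)}_{L/K} \colon H^1_S(K,\Omega/I^n(1)) \to H^2_S(K,Q^n(1))
$$
is the connecting map of
\begin{equation} \label{bock}
	0 \to Q^n \to \Omega/I^{n+1} \to \Omega/I^n \to 0.
\end{equation}
The cohomology groups are defined in Section \ref{global}; under \eqref{star} they are the usual Iwasawa cohomology groups. These maps were studied in \cite{llsww} and \cite[Section 4]{sh}, but the comparison in \cite{sh} concerns only $n = 1$.

Duality gives an injection $\iota \colon Y_K \otimes Q^n \to H^2_S(K,Q^n(1))$. In Section \ref{compare}, we use a Selmer complex to define maps $\Theta^{(n)}_{L/K}$ and $q$ that generalize $\Theta_K$ and $q_K \otimes \mr{id}$. Our first result contains Sharifi's theorem as the case $n=1$, $H = \mf{X}_K$, $R = \zp$. Neither it nor the next result assumes \eqref{star}.

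\begin{thmA}
For every Galois extension $L/K$ and every $n \ge 1$, we have $q \circ \iota = \mr{id}$, and there is a commutative diagram
$$
\xymatrix@C=45pt{
	H^1_S(K,\Omega/I^n(1)) \ar[r]^-{\Psi^{(n)}_{L/K}} \ar[rd]_{-\Theta^{(n)}_{L/K}} & H^2_S(K,Q^n(1)) \ar[d]^{q} \\
	& Y_K \otimes Q^n.
}
$$
\end{thmA}

Antisymmetry extends to all orders too, and also to ramified extensions. Let $\mf{G}$ be the \emph{genus group} of $L/K$, the Galois group of the largest abelian pro-$p$ extension of $K$ that becomes $S$-split over $L$. It surjects onto $Y_K$. The role of the antisymmetric tensors is played by
$$
	Z^{(n)} = \ker\bigl(\mf{G} \otimes Q^n \to Q^{n+1}\bigr), \qquad \sigma \otimes x \mapsto (\sigma-1)x.
$$
In Section \ref{anti}, we define a subgroup $\mc{U}^{(n)}_{L/K}$ of the domain of $\Psi^{(n)}_{L/K}$ by local conditions, and a subgroup $Z_S^{(n)}$ of $Z^{(n)}$ from the decomposition groups over $S$.

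\begin{thmB}
For every Galois extension $L/K$ and every $n \ge 0$, the restriction of $\Psi^{(n)}_{L/K}$ to $\mc{U}^{(n)}_{L/K}$ has values in $Y_K \otimes Q^n$ and lifts canonically to a map $\vartheta^{(n)}$ in an exact sequence
$$
	\mc{U}^{(n)}_{L/K} \xrightarrow{\vartheta^{(n)}} Z^{(n)}/Z^{(n)}_S \to \Fil^n/\Fil^{n+1} \to 0.
$$
Here $(\Fil^n)_{n \ge 0}$ is a canonical filtration of $Y_L \otimes R$, which is separated if $H$ is pro-$p$. If $L/K$ is $S$-split, then $\mf{G} = Y_K$ and $Z_S^{(n)} = 0$, and $\vartheta^{(n)}$ is the map $\Psi^{(n)}_{L/K}$ on its whole domain.
\end{thmB}

For $L = K'$, $R = \zp$, and $n=1$, the antisymmetry of \cite{sh} sharpens to an exact sequence
$$
	\mc{U}_K \to \ext Y_K \to \Pi_2/\Pi_3 \to 0,
$$
where $(\Pi_i)$ is the lower central series of the Galois group of the maximal $S$-split pro-$p$ extension of $K$. For $K = \Q(\mu_p)$, the higher orders give relations between Massey products in different eigenspaces of the class group, extending Sharifi's relation between cup products (Theorem \ref{massey}).

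Theorem B also describes the graded quotients $I^nY_L/I^{n+1}Y_L$ for every Galois extension (Theorem \ref{control}). The corresponding result \cite[Theorem 4.2.2]{sh} requires $H \cong \zp$. For example, if $H \cong \zp^d$ and $R = \zp$, then for $n \ge 1$ we find, with no condition on the decomposition groups, that
$$
	\coker \vartheta^{(n)} \cong I^{n-1}Y_L^{\circ}/I^nY_L^{\circ}, \qquad Y_L^{\circ} = \ker(Y_L \to \mf{G}).
$$

Our last result is a converse. Its first part says that the antisymmetry coming from Sharifi's theorem, once put in alternating form, is the only general restriction on the image.

\begin{thmC}\
\begin{enumerate}
\item[a.] Let $R = \zp$, and let $X \to Y$ be a surjection of finite abelian $p$-groups. Consider all $S$ and all extensions $L/F$ of number fields with $F' \subseteq L$ and with $\Gal(L/F) \to Y_F$ identified with $X \to Y$. The images of the maps $\Theta^{(1)}_{L/F}$ are exactly the subgroups of $Y \otimes X$ that vanish in $\Sym^2 Y$. All of them occur under \eqref{star}.
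\item[b.] Let $R = \fp$, let $H$ be a finite abelian $p$-group, and let $V \to H/p$ be a surjection of finite $\fp$-vector spaces. Consider the $S$-split $H$-extensions $L/F$ of number fields with $Y_F/p \cong V$ over $H/p$, where $S$ is the set of places over $p$ and $\infty$. The images of the maps $\bigoplus_{n \ge 1} \Psi^{(n)}_{L/F}$ are exactly the graded submodules of $\bigoplus_{n \ge 1} Z^{(n)}$ over $\gr \Omega = \bigoplus_{n \ge 0} Q^n$.
\end{enumerate}
\end{thmC}

Part b comes from a classification valid for all finite $p$-groups $H$ and all $R$ (Theorem \ref{allorders}). Its literal analogue with integral coefficients is false (Remark \ref{false}). We prove the converses for number fields only, and not for infinite towers.

Our method is to use duality to pass to the homology of $G_{K,S}$ relative to its decomposition groups, in the sense of Bieri and Eckmann \cite{be}. The Selmer complex is Sharifi's, with more general coefficients. The anticommutativity of connecting maps replaces his use of the skew-symmetry of cup products. In order one, the relation among units, Schur multipliers, and central class fields is classical: see Tate \cite[Section 11.4]{tate} and Furuta \cite{furuta}. The filtration in Theorem B comes from Crowell's exact sequence \cite{crowell}. Its graded pieces are computed in the spirit of \cite[Theorem A]{llsww} and of the work of Massey \cite{massey} and Papadima and Suciu \cite{ps} on Alexander invariants. The fields in Theorem C are supplied by a theorem of Ozaki \cite{ozaki}.

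\section{Homology}

This section contains the homological algebra and the one consequence of arithmetic duality that we need. Modules are compact $\zp$-modules, except that their Pontryagin duals $T^{\vee}$ are discrete. Maps are continuous, subgroups and products of ideals are closed, and groups act diagonally on tensor products. Torsion-free modules are flat. For a profinite group $G$, we write $G^{\ab}$ for the maximal abelian pro-$p$ quotient and $J_G$ for the augmentation ideal of $\zp\ps{G}$. We identify $J_G/J_G^2$ with $G^{\ab}$ by $\sigma - 1 \mapsto \sigma$. Maps induced by a surjection of groups are denoted by $\pr$.

\subsection{Connecting maps in relative homology} \label{relative}

Let $G$ be a profinite group and $T$ a $G$-module. The groups $H_i(G,T)$ are computed by the dual $C(G,T)$ of the complex of continuous cochains of $T^{\vee}$. This complex is exact in $T$. If $G$ acts trivially on $A$, then $H_1(G,A) = G^{\ab} \otimes A$.

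For a quotient $P$ of $G$, we have the exact sequence
\begin{equation} \label{aug}
	0 \to J_P \otimes T \to \zp\ps{P} \otimes T \to T \to 0.
\end{equation}
For $T = A$ as above, its connecting map $H_1(G,A) \to (J_P \otimes A)_G = P^{\ab} \otimes A$ takes $\sigma \otimes a$ to $(\sigma^{-1}-1) \otimes a$. It therefore equals $-\pr$.

Let $\Sigma$ be a nonempty profinite $G$-set. Using the augmentation $\zp\ps{\Sigma} \to \zp$, set
$$
	C(G,\Sigma;T) = \Cone\bigl(C(G,\zp\ps{\Sigma} \otimes T) \to C(G,T)\bigr).
$$
Its homology lies in a long exact sequence
\begin{equation} \label{les}
	H_i(G,\zp\ps{\Sigma} \otimes T) \to H_i(G,T) \xrightarrow{j} H_i(G,\Sigma;T) \xrightarrow{\ell} H_{i-1}(G,\zp\ps{\Sigma} \otimes T) \to \cdots.
\end{equation}
If $D_{\Sigma}$ is the kernel of the augmentation, there are natural isomorphisms
\begin{equation} \label{shift}
	H_i(G,\Sigma;T) \cong H_{i-1}(G,D_{\Sigma} \otimes T).
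\end{equation}

Given a $G$-equivariant map $c \colon \Sigma \to P$, we define a Selmer complex
$$
	C_f(G,T) = \Cone\bigl(C(G,\zp\ps{\Sigma} \otimes T) \xrightarrow{c} C(G,\zp\ps{P} \otimes T)\bigr).
$$
From \eqref{aug} we get an exact sequence
\begin{equation} \label{selmer}
	0 \to C(G,J_P \otimes T) \to C_f(G,T) \to C(G,\Sigma;T) \to 0,
\end{equation}
with connecting maps
$$
	\delta \colon H_i(G,\Sigma;T) \to H_{i-1}(G,J_P \otimes T).
$$
All of this is natural in $(G,\Sigma,c,T)$. We reserve the symbol $\partial$ for connecting maps that come from a short exact sequence in the variable $T$.

\begin{lemma} \label{nine} \
\begin{enumerate}
\item[a.] The map $\delta \circ j$ is the connecting map of \eqref{aug}. In particular, it is $-\pr$ on $H_1(G,A)$ if $G$ acts trivially on $A$.
\item[b.] For every short exact sequence of $G$-modules, $j \circ \partial = \partial \circ j$ and $\delta \circ \partial = -\partial \circ \delta$.
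\end{enumerate}
\end{lemma}

\begin{proof}
Including the targets in the two cones maps the sequence of chain complexes of \eqref{aug} to \eqref{selmer}, by the identity on the first terms. This gives part a. The map $j$ is induced by a map of complexes that is natural in $T$, so it commutes with $\partial$. Finally, $J_P$, $\zp\ps{P}$, and $\zp\ps{\Sigma}$ are flat, so each term of \eqref{selmer} is exact in $T$. A short exact sequence of modules thus gives a three-by-three diagram of complexes with exact rows and columns. The connecting maps of such a diagram anticommute \cite[Proposition III.4.1]{ce}.
\end{proof}

\subsection{Global fields} \label{global}

Let $p$, $F$, $S$, and $K$ be as in the introduction, and put $G = G_{K,S}$. For an extension $E$ of $F$, let $S_E$ be the profinite set of its places over $S$. We take $\Sigma = S_{F_S}$.

Suppose that $E/F$ is finite and that $T$ is a finite $G_{E,S}$-module. We view $T^{\vee}$ as an \'etale sheaf on $U_E = \Spec \mc{O}_{E,S}$ and set
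$$
	H^i_S(E,T(1)) = \Ext^i_{U_E}(T^{\vee},\mb{G}_m).
$$
If $p$ is invertible on $U_E$, this is the Galois cohomology group $H^i(G_{E,S},T(1))$ by \cite[Proposition II.2.9]{milne}. For any $p$, Artin-Verdier duality \cite[Theorem II.3.1]{milne} is an isomorphism of finite groups
\begin{equation} \label{av}
	H^i_S(E,T(1)) \cong H^{3-i}_c(U_E,T^{\vee})^{\vee},
\end{equation}
where compact supports are formed with Tate cohomology at archimedean places. It respects connecting maps up to a sign depending only on $i$. We fix its sign for $i=1$ so that it commutes with the connecting maps from degree $1$ to degree $2$.

Now let $T$ be any $G$-module. Each of its finite quotients $T'$ is a $G_{E,S}$-module for all large finite subextensions $E$ of $K/F$. We let $H^i_S(K,T(1))$ be the inverse limit of the groups $H^i_S(E,T'(1))$, using corestriction in $E$. Kummer theory gives $H^1_S(K,\zp(1)) = \mc{U}_K$.

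\begin{proposition} \label{duality}
For $i = 1,2$, there are natural maps
$$
	\beta \colon H^i_S(K,T(1)) \to H_{3-i}(G,\Sigma;T)
$$
that commute with connecting maps. They are surjective for $i=1$ and injective for $i=2$. If $G$ acts trivially on $A$, then duality gives an injection $\iota \colon Y_K \otimes A \to H^2_S(K,A(1))$ such that $\beta \circ \iota \circ \pr = j$ on $H_1(G,A)$.
\end{proposition}

\begin{proof}
All groups in the statement are compatible with inverse limits in $K$ and in the coefficients, and inverse limits of compact modules are exact. So we may suppose that $K/F$, $T$, and $A$ are finite. Write $U = U_K$.

The cochain complexes of $G$ with coefficients in $T^{\vee}$ and $\Maps(\Sigma,T^{\vee})$ are the \v{C}ech complexes of $T^{\vee}$ for the universal cover of $U$ and for its pullback to $\coprod_{v \in S_K} \Spec K_v$. They therefore map compatibly to complexes computing the cohomology of $U$ and of the $K_v$. On cones, we get a map from the dual of $C(G,\Sigma;T)$ to the complex computing $H_c^*(U,T^{\vee})$, natural in $T$. Its dual and \eqref{av} define $\beta$.

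Let $G_v \subseteq G$ be a decomposition group at $v$. By Shapiro's lemma, we have a commutative diagram with exact rows, with coefficients in $T^{\vee}$ throughout:
$$
\xymatrix@C=12pt{
	H^{r-1}(G) \ar[r] \ar[d] & \bigoplus_v H^{r-1}(G_v) \ar[r] \ar[d] & H^r(G,\Sigma) \ar[r] \ar[d] & H^r(G) \ar[r] \ar[d] & \bigoplus_v H^r(G_v) \ar[d] \\
	H^{r-1}(U) \ar[r] & \bigoplus_v H^{r-1}(K_v) \ar[r] & H^r_c(U) \ar[r] & H^r(U) \ar[r] & \bigoplus_v H^r(K_v).
}
$$
As $G$ is the fundamental group of $U$, the map $H^s(G) \to H^s(U)$ is bijective for $s \le 1$ and injective for $s = 2$. The map $H^s(G_v) \to H^s(K_v)$ is surjective for $s=0$ and injective for $s=1$. By the four lemma, the middle arrow is surjective for $r=1$ and injective for $r=2$. These are the duals of the claims on $\beta$.

The image of $H^1_c(U,A^{\vee})$ in $H^1(G,A^{\vee})$ is the group of homomorphisms trivial on every $G_v$, which is $\Hom(Y_K,A^{\vee})$. We let $\iota$ be dual to the resulting surjection. The identity $\beta \circ \iota \circ \pr = j$ is dual to the third square of the diagram for $r=1$.
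\end{proof}

From now on, we often regard $\iota$ as an inclusion. The next lemma allows us to replace $G$ by a smaller group.

\begin{lemma} \label{descent}
Let $E/K$ be Galois with group $\mc{G}$, and suppose that $Y_E = 0$. For every $\mc{G}$-module $T$, the map $H_i(G,\Sigma;T) \to H_i(\mc{G},S_E;T)$ is bijective for $i = 1$ and surjective for $i=2$.
\end{lemma}

\begin{proof}
A $G_{E,S}$-invariant element of $D_{\Sigma}^{\vee}$ is represented, modulo constants, by a locally constant $f \colon \Sigma \to \Q_p/\zp$ such that $\chi(\sigma) = f(\sigma w) - f(w)$ is independent of $w$ for each $\sigma \in G_{E,S}$. Then $\chi$ is a character that vanishes on all decomposition groups over $S$. It factors through $Y_E$, so it is zero, and $f$ is a function on $S_E$. Dually, the $G_{E,S}$-coinvariants of $D_{\Sigma}$ are $D_{S_E}$, and so those of $D_{\Sigma} \otimes T$ are $D_{S_E} \otimes T$. The lemma now follows from \eqref{shift} and the terms of degrees $0$ and $1$ in the Hochschild-Serre spectral sequence.
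\end{proof}

\subsection{Augmentation filtrations} \label{filtrations}

In this subsection, $1 \to N \to \mc{G} \to H \to 1$ is any extension of profinite groups. Let $R$, $\Omega$, $I$, and $Q^n$ be as in the introduction, with $\mc{G}$ acting by left multiplication. Put $\mc{N} = N^{\ab} \otimes R$, which is $H_1(\mc{G},\Omega)$ by Shapiro's lemma.

For a $\mc{G}$-module $T$, there is a natural isomorphism
\begin{equation} \label{tor}
	H_1(\mc{G},T) \cong \ker\bigl(J_{\mc{G}} \otimes_{\zp\ps{\mc{G}}} T \to T\bigr),
\end{equation}
normalized to take $\sigma \otimes a$ to $(\sigma-1) \otimes a$ when the action is trivial. Consider the right $\Omega$-module $\mc{A} = J_{\mc{G}} \otimes_{\zp\ps{\mc{G}}} \Omega$, for which $\mc{A}/\mc{A}I = \mc{G}^{\ab} \otimes R$. Taking $T = \Omega$ in \eqref{tor} gives Crowell's exact sequence
\begin{equation} \label{crowell}
	0 \to \mc{N} \to \mc{A} \xrightarrow{\pi} I \to 0,
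\end{equation}
in which $y \in N$ maps to $(y-1) \otimes 1$. The right action of $h \in H$ on $\mc{N}$ is conjugation by $h^{-1}$, so $\mc{N}I^n = I^n\mc{N}$. For $n \ge 0$, define
\begin{align*}
	\Fil^n &= \mc{N} \cap \mc{A}I^n,\\
	Z^{(n)} &= \ker\bigl(\mc{G}^{\ab} \otimes Q^n \to Q^{n+1}\bigr),\\
	W^{(n)} &= \mr{im}\bigl(\partial \colon H_2(\mc{G},\Omega/I^n) \to \mc{G}^{\ab} \otimes Q^n\bigr),
\end{align*}
where $\partial$ comes from \eqref{bock}. Note that $\Fil^1$ is the kernel of $\mc{N} \to \mc{G}^{\ab} \otimes R$.

\begin{proposition} \label{alexander} \
\begin{enumerate}
\item[a.] The group $W^{(n)}$ is the kernel of the multiplication map $\mc{A}/\mc{A}I \otimes Q^n \to \mc{A}I^n/\mc{A}I^{n+1}$. It lies in $Z^{(n)}$, and $Z^{(n)}/W^{(n)} \cong \Fil^n/\Fil^{n+1}$.
\item[b.] We have $I^n\mc{N} \subseteq \Fil^n$, and there are isomorphisms, compatible as $n$ varies,
$$
	\Fil^n/I^n\mc{N} \cong \coker\bigl(H_2(\mc{G},\Omega/I^n) \to H_2(H,\Omega/I^n)\bigr).
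$$
\item[c.] If $H$ is pro-$p$, then $\bigcap_n \Fil^n = 0$.
\item[d.] If $H \cong \zp^d$, then $\Fil^n = I^{n-1}\Fil^1$ for all $n \ge 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $W^{(n)}$ is the kernel of $H_1(\mc{G},Q^n) \to H_1(\mc{G},\Omega/I^{n+1})$. By \eqref{tor}, the source is $\mc{A}/\mc{A}I \otimes Q^n$, the target embeds in $\mc{A}/\mc{A}I^{n+1}$, and the map is multiplication. Since $\pi(\mc{A}I^n) = I^{n+1}$ for all $n$, the sequence
$$
	0 \to \Fil^n/\Fil^{n+1} \to \mc{A}I^n/\mc{A}I^{n+1} \xrightarrow{\pi} Q^{n+1} \to 0
$$
is exact. Its middle term is $(\mc{G}^{\ab} \otimes Q^n)/W^{(n)}$, on which $\pi$ is the map defining $Z^{(n)}$. This proves part a.

For an $H$-module $T$, the Hochschild-Serre spectral sequence gives a natural exact sequence
$$
	H_2(\mc{G},T) \to H_2(H,T) \to (N^{\ab} \otimes T)_H \to H_1(\mc{G},T).
$$
Take $T = \Omega/I^n$, so that the third term is $\mc{N}/I^n\mc{N}$. By comparison with $T = \Omega$, the last map is induced by $\mc{N} \to \mc{A}/\mc{A}I^n$. This proves part b. Part c holds because $\mc{A}$ is an inverse limit of finite $\Omega$-modules, each of which is killed by a power of $I$.

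For part d, write $\Omega = R\ps{t_1,\ldots,t_d}$ with $I = (t_1,\ldots,t_d)$, and choose $e_i \in \mc{A}$ with $\pi(e_i) = t_i$. Then $\mc{A} = \mc{N} + \sum_i e_i\Omega$. An element of $\mc{A}I^n$ thus has the form $y + \sum_i e_if_i$, with $y \in \mc{N}I^n$ and $f_i \in I^n$. It lies in $\mc{N}$ exactly when $\sum_i t_if_i = 0$. In that case, the exactness of the Koszul complex in each degree gives
$$
	\sum_i e_if_i = \sum_{i<k} (e_it_k - e_kt_i)g_{ik}
$$
with $g_{ik} \in I^{n-1}$. As $\Fil^1$ contains $\mc{N}I$ and each $e_it_k - e_kt_i$, we get $\Fil^n \subseteq \Fil^1 I^{n-1}$. The other inclusion is immediate.
\end{proof}

For an abelian pro-$p$ group $X$, the map $\ext X \to X \otimes X$ with $x \wedge y \mapsto x \otimes y - y \otimes x$ is injective, as one checks on finite products of cyclic groups. We treat it as an inclusion. Its cokernel is $\Sym^2 X$.

\begin{lemma} \label{orderone}
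Suppose that $R = \zp$, that $\mc{G}$ is pro-$p$ with lower central series $(\mc{G}_i)$, and that $H = \mc{G}^{\ab}$. Then $Z^{(1)} = \ext H$, and $W^{(1)}$ is the kernel of the surjection $\ext H \to \mc{G}_2/\mc{G}_3$ given by commutators.
\end{lemma}

\begin{proof}
The map $\partial$ factors through $H_2(H,\zp) = \ext H$, where $x \wedge y$ is the class of the cycle $[x|y] - [y|x]$. Lifted to $\Omega/I^2$, this cycle has boundary $[y] \otimes (x^{-1}-1) - [x] \otimes (y^{-1}-1)$. So on $\ext H$, the map $\partial$ is the inclusion. The description of $W^{(1)}$ now follows from the five-term exact sequence, which begins $H_2(\mc{G},\zp) \to \ext H \to \mc{G}_2/\mc{G}_3$. For $Z^{(1)}$, which depends only on $H$, apply Proposition \ref{alexander}a with $\mc{G} = H$.
\end{proof}

\section{$S$-Reciprocity maps}

Here we prove Theorems A and B and give their applications. We keep the notation of Section \ref{global}.

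\subsection{The comparison theorem} \label{compare}

Let $M/K$ be an $S$-split Galois extension with group $P$, which need not be abelian. As $P$ acts freely on $S_M$, the map $S_M \to S_K$ has a continuous section \cite[Lemma 5.6.5]{rz}. We fix one and call it a \emph{choice of places}. It determines the equivariant map $c \colon \Sigma \to S_M \to P$ that sends the chosen places to $1$. For a $G$-module $T$, the sequence \eqref{selmer} then gives maps
\begin{align*}
	\Theta_T = \delta \circ \beta &\colon H^1_S(K,T(1)) \to H_1(G,J_P \otimes T),\\
	q_T = -\delta \circ \beta &\colon H^2_S(K,T(1)) \to (J_P \otimes T)_G.
\end{align*}

\begin{theorem} \label{general}
Let $0 \to A \to B \to C \to 0$ be an exact sequence of $G$-modules, and let $\Psi$ be its connecting map on $H^1_S$. The diagram
$$
\xymatrix@C=40pt{
	H^1_S(K,C(1)) \ar[r]^{\Psi} \ar[d]_{\Theta_C} & H^2_S(K,A(1)) \ar[d]^{q_A} \\
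	H_1(G,J_P \otimes C) \ar[r]^{\partial} & (J_P \otimes A)_G
}
$$
commutes. If $G$ acts trivially on $A$, then $q_A \circ \iota$ is the projection $Y_K \otimes A \to P^{\ab} \otimes A$.
\end{theorem}

\begin{proof}
By Proposition \ref{duality} and Lemma \ref{nine}b,
$$
	q_A \circ \Psi = -\delta \circ \partial \circ \beta = \partial \circ \delta \circ \beta = \partial \circ \Theta_C.
$$
If the action on $A$ is trivial, then $q_A \circ \iota \circ \pr = -\delta \circ j$. By Lemma \ref{nine}a, this is the projection $\mf{X}_K \otimes A \to P^{\ab} \otimes A$.
\end{proof}

Now take $M = K'$ and the sequence \eqref{bock}, so that $(J_P \otimes Q^n)_G = Y_K \otimes Q^n$. We define
$$
	q = q_{Q^n}, \qquad \Theta^{(n)}_{L/K} = -\partial \circ \Theta_{\Omega/I^n}.
$$
With these definitions, Theorem A is a special case of Theorem \ref{general}. No flatness of $\Omega/I^n$ is required, because we have tensored \eqref{bock} with the flat module $J_P$ and not with $J_P/J_P^2$.

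\begin{remark}
Suppose that \eqref{star} holds, $R = \zp$, $H = \mf{X}_K$, and $n=1$. (The fields $K$ of \cite{sh} lie in $F_S$ once $F$ is enlarged.) By naturality, we may compute $q$ and $\Theta^{(1)}_{L/K}$ after pushing \eqref{selmer} out along $J_P \to Y_K$. The dual of the resulting sequence inflates to the Selmer sequence of \cite{sh} for $(\zp\ps{Y_K}/J_P^2)^{\vee}$. By \cite[Proposition 2.5.3]{sh}, the maps $\Theta_K$ and $q_K$ correspond under duality to $\delta$ and $-\delta$ for that sequence. Moreover, $-\partial \colon \mf{X}_K \otimes Y_K \to Y_K \otimes \mf{X}_K$ just exchanges the factors. Hence $\Theta^{(1)}_{L/K} = \Theta_K$ and $q = q_K \otimes \mr{id}$.
\end{remark}

\subsection{Antisymmetry} \label{anti}

Let $L/K$ be Galois with group $H$, and let $\tilde{L}$ be the maximal $S$-split pro-$p$ extension of $L$. It is Galois over $K$ and contains $K'$, and $Y_{\tilde{L}} = 0$ by maximality. We apply Section \ref{filtrations} to
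$$
	\mc{G} = \Gal(\tilde{L}/K), \qquad N = \Gal(\tilde{L}/L).
$$
Then $\mc{G}^{\ab}$ is the genus group $\mf{G}$, and $\mc{N} = Y_L \otimes R$. This defines the filtration in Theorem B.

For an $H$-module $T$, set
$$
	H_i^{\loc}(T) = H_i(H,\zp\ps{S_L} \otimes T).
$$
If $S_K$ is finite, this is the sum of the groups $H_i(H_v,T)$ for decomposition groups $H_v$ at the places $v \in S_K$. Since $N$ acts freely on $S_{\tilde{L}}$, the module $\zp\ps{S_{\tilde{L}}} \otimes T$ is induced as an $N$-module. Therefore $H_i^{\loc}(T) = H_i(\mc{G},\zp\ps{S_{\tilde{L}}} \otimes T)$, and \eqref{les} becomes
\begin{equation} \label{locseq}
	H_2^{\loc}(T) \to H_2(\mc{G},T) \xrightarrow{j} H_2(\mc{G},S_{\tilde{L}};T) \xrightarrow{\ell} H_1^{\loc}(T).
\end{equation}
Let $\tilde{\beta} \colon H^i_S(K,T(1)) \to H_{3-i}(\mc{G},S_{\tilde{L}};T)$ be the map induced by $\beta$. By Proposition \ref{duality} and Lemma \ref{descent}, it is surjective for $i=1$ and injective for $i=2$.

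Now let $T = \Omega/I^n$. We define
$$
	\mc{U}^{(n)}_{L/K} = \ker\bigl(\ell \circ \tilde{\beta} \colon H^1_S(K,\Omega/I^n(1)) \to H_1^{\loc}(\Omega/I^n)\bigr).
$$
By \eqref{locseq}, there is a unique map
\begin{equation} \label{rho}
	\rho \colon \mc{U}^{(n)}_{L/K} \to \coker\bigl(H_2^{\loc}(\Omega/I^n) \to H_2(\mc{G},\Omega/I^n)\bigr)
\end{equation}
with $j \circ \rho = \tilde{\beta}$, and it is surjective. Let $Z_S^{(n)} \subseteq W^{(n)}$ be the image of the composite
$$
	H_2^{\loc}(\Omega/I^n) \to H_2(\mc{G},\Omega/I^n) \xrightarrow{\partial} \mf{G} \otimes Q^n,
$$
and set
$$
	\vartheta^{(n)} = \partial \circ \rho \colon \mc{U}^{(n)}_{L/K} \to Z^{(n)}/Z_S^{(n)}.
$$
No choice of places enters this construction. The following is Theorem B.

\begin{theorem} \label{exact}
The projection $\pr \colon \mf{G} \otimes Q^n \to Y_K \otimes Q^n$ kills $Z_S^{(n)}$, and on $\mc{U}^{(n)}_{L/K}$ we have
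$$
	\Psi^{(n)}_{L/K} = \iota \circ \pr \circ \vartheta^{(n)}.
$$
The image of $\vartheta^{(n)}$ is $W^{(n)}/Z_S^{(n)}$, and its cokernel is canonically isomorphic to $\Fil^n/\Fil^{n+1}$. If $L/K$ is $S$-split, then $\Psi^{(n)}_{L/K}$ maps $H^1_S(K,\Omega/I^n(1))$ onto the subgroup $W^{(n)}$ of $Y_K \otimes Q^n$.
\end{theorem}

\begin{proof}
As $\mf{X}_K$ surjects onto $\mf{G}$, Proposition \ref{duality} shows that $\tilde{\beta} \circ \iota \circ \pr = j$ on $\mf{G} \otimes Q^n$. For $z \in H_2(\mc{G},\Omega/I^n)$, we therefore have
$$
	\tilde{\beta}(\iota(\pr(\partial z))) = j(\partial z) = \partial(jz).
$$
If $z$ comes from $H_2^{\loc}(\Omega/I^n)$, the right side is zero. If $z$ represents $\rho(u)$, the right side is $\partial(\tilde{\beta} u) = \tilde{\beta}(\Psi^{(n)}_{L/K}(u))$. Since $\tilde{\beta}$ is injective on $H^2_S$ and $\iota$ is injective, the first two assertions follow.

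The surjectivity of $\rho$ gives the image of $\vartheta^{(n)}$, and Proposition \ref{alexander}a gives the cokernel. If $L/K$ is $S$-split, then so is $\tilde{L}/K$, whence $\mf{G} = Y_K$. In this case $H$ acts freely on $S_L$, so $H_1^{\loc}$ and $H_2^{\loc}$ vanish.
\end{proof}

With Lemma \ref{orderone}, we obtain the exact form of \cite[Corollary 3.1.6]{sh}. For $p=2$, even the containment in $\ext Y_K$ is stronger than antisymmetry.

\begin{corollary} \label{commutator}
Let $R = \zp$ and $\Pi = \Gal(\tilde{K}/K)$. There is an exact sequence
$$
	\mc{U}_K \xrightarrow{\Psi^{(1)}_{K'/K}} \ext Y_K \to \Pi_2/\Pi_3 \to 0.
$$
In particular, $\Pi$ is abelian if and only if $\Psi^{(1)}_{K'/K}$ maps onto $\ext Y_K$.
\end{corollary}

With Proposition \ref{alexander}c, we obtain a class number formula. For cyclic extensions, formulas of this kind go back to Gras \cite{gras}.

\begin{corollary}
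If $R = \zp$, $K/F$ is finite, and $H$ is a finite $p$-group, then
$$
	|Y_L| = \prod_{n \ge 0} |\coker \vartheta^{(n)}|.
$$
\end{corollary}

\subsection{A special case}

Let $p$ be odd, let $K = F = \Q(\mu_p)$, and let $S$ be the set of places over $p$ and $\infty$. As in \cite[Section 3.2]{sh}, a superscript $(i)$ on $Y_F$ or $\mc{U}_F$ denotes the eigenspace for the $i$th power of the Teichm\"uller character. For odd $i$, we let $\eta_i$ be the component of $(1-\zeta_p)^{p-1}$ in $\mc{U}_F^{(1-i)}$. We write $(\ ,\ )$ for the cup product pairing of \cite{mcs}, with values in $Y_F \otimes \mu_p$. An even $k$ with $2 \le k \le p-3$ is \emph{irregular} if $p$ divides the Bernoulli number $B_k$.

Let $k \neq k'$ be irregular with $Y_F^{(k)} = Y_F^{(k')} = 0$. Then $Y_F^{(1-k)}$ and $Y_F^{(1-k')}$ are cyclic. The Kummer characters of $\eta_{p-k}$ and $\eta_{p-k'}$ may be viewed as maps $\chi, \chi' \colon Y_F \to \fp$, which identify $Y_F^{(1-k)}/p$ and $Y_F^{(1-k')}/p$, respectively, with $\fp$ and kill the other eigenspaces. Let $L/F$ be the extension they cut out, and take $R = \fp$. Then $\gr \Omega = \fp[x,y]/(x^p,y^p)$, with $\sigma - 1$ mapping to $\chi(\sigma)x + \chi'(\sigma)y$ in $Q^1$.

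For $1 \le n < p$ and $f \in H^1_S(F,\Omega/I^n(1))$, write
$$
	\Psi^{(n)}_{L/F}(f) = \sum_{a+b=n} m_{a,b} \otimes x^ay^b, \qquad m_{a,b} \in Y_F/p.
$$
By \cite[Section 4]{llsww}, the element $m_{a,b}$ is a Massey product of $a$ copies of $\chi$, the image of $f$ in $H^1(G_{F,S},\mu_p)$, and $b$ copies of $\chi'$.

\begin{theorem} \label{massey}
For $a,b \ge 1$ with $a+b = n+1$, we have
$$
	\chi(m_{a-1,b}) = -\chi'(m_{a,b-1}).
$$
Thus the component of $m_{a-1,b}$ in $Y_F^{(1-k)}/p$ vanishes if and only if the component of $m_{a,b-1}$ in $Y_F^{(1-k')}/p$ does.
\end{theorem}

\begin{proof}
By Theorem \ref{exact}, the image of $\Psi^{(n)}_{L/F}(f)$ in $Q^{n+1}$ is zero. The coefficient of the nonzero monomial $x^ay^b$ in that image is $\chi(m_{a-1,b}) + \chi'(m_{a,b-1})$.
\end{proof}

The case $n=1$ and $f = \eta_{k+k'-1}$ is \cite[Theorem 3.2.1]{sh}. The exactness in Corollary \ref{commutator} gives a count as well. It may be compared with \cite[Theorem 5.2]{sh-gal}, a criterion for commutativity over $\Q(\mu_{p^{\infty}})$ that assumes, among other things, that the sums $k+k'$ are distinct modulo $p-1$.

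\begin{proposition}
Suppose that Vandiver's conjecture holds at $p$, and let $d$ be the number of irregular $k$. Let $t$ be the number of classes modulo $p-1$ of the form $k+k'$, where $k < k'$ are irregular and $(\eta_{p-k},\eta_{k+k'-1}) \neq 0$. For $\Pi = \Gal(\tilde{F}/F)$, the $p$-rank of $\Pi_2/\Pi_3$ is $\binom{d}{2} - t$.
\end{proposition}

\begin{proof}
Choose generators $\sigma_k$ of the groups $Y_F^{(1-k)}$. The elements $\sigma_k \wedge \sigma_{k'}$ with $k < k'$ form a basis of $\ext Y_F/p$ and lie in the eigenspaces of index $2-k-k'$. By Vandiver's conjecture, that eigenspace of $\mc{U}_F$ is generated by $\eta_{k+k'-1}$. The coefficient of $\sigma_k \wedge \sigma_{k'}$ in the image of this unit is nonzero exactly when $(\eta_{p-k},\eta_{k+k'-1}) \neq 0$. So the image of $\mc{U}_F$ in $\ext Y_F/p$ has dimension $t$, and Corollary \ref{commutator} applies.
\end{proof}

\subsection{Control theorem for graded quotients}

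We return to the general setting of Section \ref{anti}, with $\mc{N} = Y_L \otimes R$. The map \eqref{rho} and the projection $\mc{G} \to H$ induce
$$
	\kappa^{(n)} \colon \mc{U}^{(n)}_{L/K} \to \coker\bigl(H_2^{\loc}(\Omega/I^n) \to H_2(H,\Omega/I^n)\bigr).
$$
The target depends only on $H$ and its action on $S_L$. For $n=1$, it is the analogue for $S$ of the group that measures the failure of the Hasse norm principle in \cite[Section 11.4]{tate}. Let $\mc{E}^{(n)} = \coker \kappa^{(n)}$, and let $\tau_n \colon \mc{E}^{(n+1)} \to \mc{E}^{(n)}$ be induced by reduction of coefficients.

\begin{theorem} \label{control}
For every Galois extension $L/K$ and every $n \ge 0$, there is a canonical exact sequence
$$
	0 \to \ker \tau_n \to \frac{I^n\mc{N}}{I^{n+1}\mc{N}} \to \coker \vartheta^{(n)} \to \coker \tau_n \to 0.
$$
\begin{enumerate}
\item[a.] The middle map is an isomorphism if $H$ fixes a place in $S_L$, if $H$ has $p$-cohomological dimension at most $1$, or if $H$ is finite cyclic and $R = \zp$.
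\item[b.] If $H \cong \zp^d$, then $\tau_n = 0$. In this case, setting $\mc{N}^{\circ} = \ker(\mc{N} \to \mf{G} \otimes R)$, we have $\coker \vartheta^{(n)} \cong I^{n-1}\mc{N}^{\circ}/I^n\mc{N}^{\circ}$ for $n \ge 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\rho$ is surjective, Proposition \ref{alexander}b identifies $\mc{E}^{(n)}$ with $\Fil^n/I^n\mc{N}$, compatibly in $n$. By Theorem \ref{exact}, we have a map of exact sequences
$$
\xymatrix{
	0 \ar[r] & I^{n+1}\mc{N} \ar[r] \ar[d] & I^n\mc{N} \ar[r] \ar[d] & I^n\mc{N}/I^{n+1}\mc{N} \ar[r] \ar[d] & 0 \\
	0 \ar[r] & \Fil^{n+1} \ar[r] & \Fil^n \ar[r] & \coker \vartheta^{(n)} \ar[r] & 0.
}
$$
The snake lemma identifies the kernel and cokernel of the right vertical map with those of $\tau_n$.

In each case of part a, the target of $\kappa^{(n)}$ is zero for all $n$. In the first, $\zp\ps{S_L} \to \zp$ has an equivariant section. In the second, $H_2(H,\,\cdot\,)$ vanishes. In the third, for $n \ge 1$ we have $H_2(H,\Omega/I^n) \cong H_1(H,I^n) \cong \hat{H}^0(H,I^n)$, which is zero because $I^H = 0$. Part b follows from Proposition \ref{alexander}d, as $\Fil^1 = \mc{N}^{\circ}$ and so $\Fil^{n+1} = I^n\mc{N}^{\circ} \subseteq I^n\mc{N}$.
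\end{proof}

\begin{remark}
Suppose that $H \cong \zp$ and $R = \zp$, in the setting of \cite[Section 4]{sh}. The map $\partial \colon H_1^{\loc}(\Omega/I^n) \to H_0^{\loc}(Q^n)$ is injective by \cite[Lemma 4.2.1]{sh}, so $\mc{U}^{(n)}_{L/K}$ is the group of that name in \cite{sh}. We have $Z^{(n)}_S = 0$ and $Z^{(n)} = (Y_L)_H \otimes Q^n$, and the map $\psi^{(n)}_{L/K}$ of \cite{sh} is $\pr \circ \vartheta^{(n)}$. The kernel-cokernel sequence of this composite ends in the last four terms of \cite[Theorem 4.2.2]{sh}, in whose proof such a factorization is implicit.

That sequence is not exact for general $H$. If $L = \tilde{K}$ and $H \cong (\Z/p\Z)^2$, it would force $\Psi^{(1)}_{L/K} = 0$, contrary to Corollary \ref{commutator}.
\end{remark}

\section{The possible images}

In this section, we prove Theorem C. We take $K = F$ to be a number field, which is now allowed to vary.

\subsection{The first reciprocity map}

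The following is obtained by induction from \cite[Propositions I and II]{ozaki}. (The constant $B_p(F)$ that bounds the number of complex places from below there is at least $2|\Pi|$.)

\begin{theorem}[Ozaki] \label{oz}
For every finite $p$-group $\Pi$, there is a totally imaginary number field $F$ with at least $2|\Pi|$ complex places such that the maximal unramified $p$-extension $E$ of $F$ has Galois group $\Pi$, and all primes over $p$ split completely in $E/F$.
\end{theorem}

Let $X \to Y$ be a surjection of finite abelian $p$-groups with kernel $X_0$. The inclusion of $\ext X$ in $X \otimes X$ induces a map $a \colon \ext X \to Y \otimes X$. Its cokernel is $\Sym^2 X/X_0 X = \Sym^2 Y$.

\begin{lemma} \label{group}
Let $W$ be a subgroup of $Y \otimes X$ that vanishes in $\Sym^2 Y$. There are a finite $p$-group $\Pi$ with $\Pi^{\ab} = X$ and a subgroup $\Pi_0$ mapping isomorphically onto $X_0$ such that $a$ maps the kernel of $\ext X \to \Pi_2/\Pi_3$ onto $W$.
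\end{lemma}

\begin{proof}
Put $C = \ext X/a^{-1}(W)$. We use the universal coefficient sequence
$$
	0 \to \Ext^1_{\Z}(X,C) \to H^2(X,C) \to \Hom(\ext X,C) \to 0,
$$
in which the last map takes a central extension to its commutator pairing. Choose $\xi \in H^2(X,C)$ that maps to the projection onto $C$. Since $a(x \wedge x') = 0$ for $x,x' \in X_0$, the restriction of $\xi$ to $X_0$ lies in $\Ext^1_{\Z}(X_0,C)$. The group $\Ext^1_{\Z}(X,C)$ surjects onto this one, so we may alter $\xi$ to make the restriction zero.

Let $\Pi$ be the central extension with class $\xi$, and let $\Pi_0$ be the image of a splitting over $X_0$. Then $\Pi_2 = C$ and $\Pi_3 = 1$, so the kernel in question is $a^{-1}(W)$. It maps onto $W$ because $W$ lies in the image of $a$.
\end{proof}

\begin{theorem} \label{converse}
Let $R = \zp$. For a subgroup $W$ of $Y \otimes X$, the following are equivalent:
\begin{enumerate}
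\item[(i)] $W$ vanishes in $\Sym^2 Y$;
\item[(ii)] there are a number field $F$, a set $S$, an extension $L \supseteq F'$, and a choice of places such that $\Gal(L/F) \to Y_F$ is identified with $X \to Y$ and $\Theta^{(1)}_{L/F}$ has image $W$.
\end{enumerate}
In (ii), we may take $F$ totally imaginary and let $S$ consist of the places over $p$ and $\infty$ and $r$ other primes, where $r$ is the $p$-rank of $X_0$. Alternatively, we may take $S$ to contain no prime over $p$ and have $\Gal(L/F) = \mf{X}_F$.
\end{theorem}

\begin{proof}
Suppose that (ii) holds. By naturality and Theorem A, the image of $W$ in $Y \otimes Y$ is the image of $\Psi^{(1)}_{F'/F}$. So (i) follows from Corollary \ref{commutator}.

Suppose that (i) holds. Take $\Pi$ and $\Pi_0$ from Lemma \ref{group}, and $E/F$ from Theorem \ref{oz}. By the Chebotarev density theorem, there are primes $w_1,\ldots,w_r$ of $E$, over distinct primes $v_1,\ldots,v_r$ of $F$ not dividing $p$, whose Frobenius elements generate $\Pi_0$. Let $S$ consist of the $v_i$, the archimedean places, and either all or none of the primes over $p$. Let $L$ be the fixed field of $\Pi_2$. Then $\Gal(L/F) = X$ and $Y_F = X/X_0 = Y$, while $Y_E = 0$.

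Over each $v \in S$, pick a place $w_v$ of $E$, taking $w_i$ over $v_i$. The restrictions of the $w_v$ to $F'$ are our choice of places. Each $w_v$ has its decomposition group in $\Pi_0$, so $\sigma w_v \mapsto \sigma\Pi_0$ defines a map $S_E \to \Pi/\Pi_0$ through which $c$ factors. By naturality, $\Theta^{(1)}_{L/F}$ is the composite
$$
	\mc{U}_F \to H_2(\Pi,S_E;\zp) \to H_2(\Pi,\Pi/\Pi_0;\zp) \xrightarrow{-\partial \circ \delta} Y \otimes X.
$$
The first map is surjective by Proposition \ref{duality} and Lemma \ref{descent}. Since $H_1(\Pi_0,\zp) = X_0$ injects into $H_1(\Pi,\zp) = X$, the sequence \eqref{les} shows that
$$
	j \colon H_2(\Pi,\zp) \to H_2(\Pi,\Pi/\Pi_0;\zp)
$$
is surjective. It factors through the second map, which is therefore surjective too. So $\Theta^{(1)}_{L/F}$ has the same image as $-\partial \circ \delta \circ j$. By Lemma \ref{nine}, this map equals $\delta \circ j \circ \partial = -\pr \circ \partial$ on $H_2(\Pi,\zp)$. Its image is $W$ by Lemmas \ref{orderone} and \ref{group}.

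It remains to arrange that $\mf{X}_F = X$ when $S$ contains no prime over $p$. In that case, $\mf{X}_F$ is the $p$-part of the ray class group of conductor $v_1 \cdots v_r$. So it suffices that $\mc{O}_F^{\times}$ surject onto $\prod_i (\mc{O}_F/v_i)^{\times}/p$.

If $\mu_p \not\subset F$, then $F(\mu_p)$ is linearly disjoint from $E$. We may choose the $v_i$ not to split completely in $F(\mu_p)$, and then the product is trivial. If $\mu_p \subset F$, then $\mc{O}_F^{\times}/p$ has dimension at least $2|\Pi|$, and the classes that become $p$th powers in $E$ form a subspace of dimension at most $|\Pi|$. As $r \le |\Pi|$, there are units $u_1,\ldots,u_r$ whose $p$th roots generate an extension of degree $p^r$ linearly disjoint from $E$. We may choose the $v_i$ so that $u_k$ is a $p$th power modulo $v_i$ exactly when $k \neq i$, and this gives the surjectivity.
\end{proof}

\subsection{Higher reciprocity maps}

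Fix a finite $p$-group $H$, the ring $R$, and a surjection $V \to Q^1$ of finite $R$-modules. Let $Z^{(n)}$ be the kernel of the resulting map $V \otimes Q^n \to Q^{n+1}$. For a right $\Omega$-module $\mc{B}$, write $\gr \mc{B} = \bigoplus_n \mc{B}I^n/\mc{B}I^{n+1}$.

Let $S$ now always be the set of places over $p$ and $\infty$. We say that a graded subgroup $W = \bigoplus_{n \ge 1} W_n$ of $V \otimes \gr \Omega$ \emph{occurs} if there are an $S$-split $H$-extension $L/F$ of number fields and an isomorphism $Y_F \otimes R \cong V$ over $Q^1$ that carries the image of $\Psi^{(n)}_{L/F}$ onto $W_n$ for all $n \ge 1$.

\begin{theorem} \label{allorders}
The subgroup $W$ occurs if and only if there are a surjection $\pi \colon \mc{B} \to I$ of right $\Omega$-modules with finite kernel and an isomorphism $\mc{B}/\mc{B}I \cong V$ over $Q^1$ such that
$$
	W = \ker(V \otimes \gr \Omega \to \gr \mc{B}).
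$$
If $R = \fp$ and $H$ is abelian, then $W$ occurs if and only if it is a $\gr \Omega$-submodule of $\bigoplus_{n \ge 1} Z^{(n)}$.
\end{theorem}

\begin{proof}
If $W$ occurs, take $\mc{B}$ to be the module $\mc{A}$ of \eqref{crowell} for $L/F$. The kernel $Y_L \otimes R$ of $\pi$ is finite, and $W$ is as stated by Theorem \ref{exact} and Proposition \ref{alexander}a. In particular, $W$ is a submodule of $\bigoplus_{n \ge 1} Z^{(n)}$.

For the converse, we use the standard passage from module extensions to group extensions. Given $\mc{B}$, set
$$
	\Pi = \{ (b,h) \in \mc{B} \times H \mid \pi(b) = h-1 \}, \qquad (b,h)(b',h') = (bh'+b',hh').
$$
This is a finite $p$-group, an extension of $H$ by $N = \ker \pi$. The first projection $d \colon \Pi \to \mc{B}$ satisfies $d(\sigma\tau) = d(\sigma)\tau + d(\tau)$. Hence $(\sigma - 1) \otimes 1 \mapsto d(\sigma)$ defines an $\Omega$-linear map to $\mc{B}$ from the module $\mc{A}$ attached to $\Pi \to H$. It induces the identity on $N$ and on $I$, so it is an isomorphism by \eqref{crowell}.

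Take $E/F$ from Theorem \ref{oz}, and let $L$ be the fixed field of $N$. Then $L/F$ is $S$-split and $\tilde{L} = E$, so that $\mc{G} = \Pi$ and $Y_F \otimes R = \mc{A}/\mc{A}I \cong V$. By Theorem \ref{exact} and Proposition \ref{alexander}a, the image of $\Psi^{(n)}_{L/F}$ is $W_n$.

Finally, let $R = \fp$, and let $H$ be a product of cyclic groups of orders $p^{e_1},\ldots,p^{e_s}$. Then
$$
	\Omega \cong \fp[t_1,\ldots,t_s]/(t_1^{p^{e_1}},\ldots,t_s^{p^{e_s}})
$$
is graded, with $I$ generated in degree one, so we may identify it with $\gr \Omega$. Let $W$ be a graded submodule of $\bigoplus_{n \ge 1} Z^{(n)}$, and put $\mc{B} = (V \otimes \Omega)/W$. This finite module surjects onto $I$ by multiplication. It is graded and generated by its degree zero part $V$, so $\gr \mc{B} = \mc{B}$, and $W$ occurs.
\end{proof}

\begin{remark} \label{false}
With integral coefficients, not every graded submodule occurs. Let $p=2$, $R = \Z_2$, and $V = H = (\Z/2\Z)^2$, and let $W$ be the submodule generated by $Z^{(1)} = \ext H$. If $W$ occurred, then $Y_L$ would vanish by Corollary \ref{commutator}. Theorem \ref{exact} would then give $W_2 = Z^{(2)}$, that is, $(V \otimes Q^2)/W_2 \cong Q^3$. But $Q^2 = \Sym^2 H$ by Lemma \ref{orderone}, so the left side is $\Sym^3 H$, of dimension $4$ over $\mb{F}_2$. The right side is a quotient of $I^3$, which is free of rank $3$ over $\Z_2$, so we have a contradiction.
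\end{remark}

\end{document}
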